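\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\se}{\sigma_{\rm eff}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\begin{document}

\begin{center}
{\large GLOBAL FIT AND SCALING LAW ANALYSIS OF COLOR TRANSPARENCY\\
FOR AN ARBITRARY ATTENUATION LAW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5in
\noindent ABSTRACT

\bigskip
\noindent
The global fit to the $A$ dependence of nuclear transparency needs no hard scattering rate, but it assumes exponential attenuation. We remove this assumption and let the survival probability be any function of the nuclear thicknesses crossed. We give a necessary and sufficient condition for data to be compatible with ordinary absorption. For nuclei with a diffuse Fermi edge and one outgoing hadron, we prove that the fitted cross section always lies between the smallest and largest true local cross sections. In collinear $(p,2p)$ scattering the same holds up to an explicit threshold, which is optimal for two targets and is about 27 mb for carbon and lead. At finite angles the $(p,2p)$ transparency of a large nucleus falls as $A^{-5/6}$ for every absorptive law, and the scaling variable becomes $Q^2/A^{5/6}$.

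\vskip 0.4in
\noindent
{\bf 1.} A hadron selected by a hard exclusive collision may be small, and may then cross a nucleus with reduced absorption. This is color transparency$^{1)}$. The measured transparency ratio $T$ mixes the absorption with the hard scattering rate, which nuclear filtering can change$^{2)}$. Jain and Ralston$^{3,4)}$ separated the two by fitting
\begin{equation}
T(Q^2,A)=f(Q^2)\,P(\se,A)
\end{equation}
at each $Q^2$, with $f$ free and $P$ computed from exponential attenuation. For the BNL $(p,2p)$ data$^{5)}$ they found $\se=17$ and 12 mb at 6 and 10 GeV/$c$, well below the inelastic cross section of 36 mb. To reduce the model dependence they also tested the scaling law$^{6)}$ $P=P(Q^2/A^{1/3})$, which with the available data meant taking $f$ from perturbative QCD.

The final BNL analysis$^{7)}$ again found a small effective cross section. Electron scattering gives about 30 mb$^{8)}$ and shows no rise of the transparency up to $Q^2=14.2$ GeV$^2$ (Ref.~9). Garrow {\it et al}$^{8)}$ suggested that the disagreement may reflect a failure of the very concept of an effective cross section. The concern is a real one, since any spread of hadron sizes makes the attenuation non-exponential$^{10)}$. Other analyses replace the exponential by a particular model of expansion or filtering$^{11)}$. We know of no result that says what $\se$ measures when the attenuation law is unknown.

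Here we answer that question, and then derive the form that the scaling law takes in a large nucleus with a surface.

\bigskip
\noindent
{\bf 2.} Let the density $\rho_A$ be normalized to the $A-1$ spectators, and let the struck protons be distributed in proportion to it. A hadron entering or leaving the collision point ${\bf r}$ along the outward direction ${\bf e}_i$ crosses a thickness $t_i=\int_0^\infty\rho_A({\bf r}+z{\bf e}_i)\,dz$. At fixed kinematics we write
\begin{equation}
Y_A\equiv(A-1)\,T=\int d^3r\,\rho_A({\bf r})\,w(t_1,t_2,\dots).
\end{equation}
The attenuation law $w$ is bounded, non-negative and the same for all targets, and we assume that the yields $Y_A$ do not vanish. Otherwise $w$ is arbitrary. It includes the hard rate, $w(0)=f$, and it need not factorize among the hadrons. Equation (2) covers any internal state that is frozen during the passage. In a uniform nucleus thickness is proportional to distance, so there it covers expansion as well.

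We consider three cases.
\begin{enumerate}
\item[(i)] One outgoing hadron, as in $(e,e'p)$, crossing a thickness $y$.
\item[(ii)] Collinear $(p,2p)$ scattering, the limit of small laboratory angles. The beam proton crosses $x$, each outgoing proton crosses $y$, and $w=w(x,y)$.
\item[(iii)] $(p,2p)$ scattering at any angles, with $w$ a function of $t_1+t_2+t_3$.
\end{enumerate}
Let $t$ be the total thickness, equal to $y$, $x+2y$ and $t_1+t_2+t_3$ respectively. For a trial cross section $\sigma>0$ put $h=e^{\sigma t}w$. We say that $\smin\ge\sigma$ if $h$ is non-increasing in each argument, and that $\smax\le\sigma$ if it is non-decreasing. For smooth positive $w$, the numbers $\smin$ and $\smax$ are the infimum and supremum of the local cross sections. In case (ii) these are $-\partial_x\ln w$ and $-\frac12\partial_y\ln w$.

By ordinary absorption we mean that $\smin$ is at least the inelastic cross section. This includes every mixture of normal and oversized configurations. It also includes losses by elastic rescattering, whenever the accepted fraction of events falls with thickness.

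In cases (i) and (ii) the collision lies on a chord of total thickness $L_A(b)$ at impact parameter $b$. Using $y$ as the coordinate along the chord gives
\begin{equation}
Y_A=\int d^2b\;G(L_A(b)),\qquad G(L)=\int_0^L w(L-y,y)\,dy ,
\end{equation}
where the first argument of $w$ is absent in case (i). The exponential law $w=e^{-\sigma t}$ has $G_\sigma(L)=k(\sigma L)/\sigma$, with
\begin{equation}
k(\zeta)=1-e^{-\zeta}\ \ \hbox{in case (i)},\qquad
k(\zeta)=e^{-\zeta}-e^{-2\zeta}\ \ \hbox{in case (ii)}.
\end{equation}
In both cases $H=G/G_\sigma$ is the average of $h$ with weight $e^{-\sigma y}$ on $0<y<L$. Taking the cumulative weight $\gamma$ as the variable,
\begin{equation}
H(L)=\int_0^1h(L-y_\gamma,y_\gamma)\,d\gamma,\qquad
y_\gamma=-\frac1\sigma\ln\left[1-\gamma(1-e^{-\sigma L})\right].
\end{equation}
The derivative $\partial y_\gamma/\partial L=\gamma e^{-\sigma L}/(1-\gamma+\gamma e^{-\sigma L})$ lies between 0 and 1, so both arguments of $h$ grow with $L$. Hence $H$ is non-increasing if $\smin\ge\sigma$ and non-decreasing if $\smax\le\sigma$. This step is a special case of a theorem of Efron$^{12)}$.

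We can now describe all data that ordinary absorption can produce. Let $v$ denote $y$, $x+y$ and $t$ in the three cases, and assume that it has a continuous distribution. Let $\Phi_A(\tau)$ be the yield of the law $e^{-\sigma t}$ restricted to events with $v<\tau$.

\medskip
\noindent
{\bf Result 1.} {\it For any targets, the yields $Y_A$ come from a law with $\smin\ge\sigma$ if and only if
\begin{equation}
Y_A=\int\Phi_A(\tau)\,d\mu(\tau)
\end{equation}
for one finite positive measure $\mu$ on $0<\tau\le\infty$. In particular, $\sum_Ac_AY_A\le0$ holds for all such laws if and only if $\sum_Ac_A\Phi_A(\tau)\le0$ for all $\tau$.}

\medskip
In cases (i) and (iii), $h$ is a function of $v$. In case (ii) it can be replaced by $H(v)$ without changing any yield. A bounded, non-negative, non-increasing function of $v$ is a positive superposition of steps $\theta(\tau-v)$, which gives (6). Conversely, any such superposition multiplied by $e^{-\sigma t}$ is a law with $\smin\ge\sigma$. Thus a single family of truncated exponential calculations tests the entire class.

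\bigskip
\noindent
{\bf 3.} In cases (i) and (ii) the test can be solved in closed form for realistic nuclei. We use the Fermi function of $r^2$, a standard parametrization of nuclear densities$^{13)}$:
\begin{equation}
\rho_j(r)=n_j\,g\!\left(\frac{r^2-R_j^2}{\Lambda_j}\right),\qquad g(u)=\frac1{1+e^u}.
\end{equation}
The surface diffuseness is $a_j=\Lambda_j/2R_j$. Put $N_j=n_j\sqrt{\pi\Lambda_j}$ and $\eta_j=R_j^2/\Lambda_j$. We take targets $j=1,\dots,m$ for which both numbers strictly increase with $j$, as they do when $R$ grows at fixed $n$ and $a$. The chord thickness is
\begin{equation}
L=N_jF(\eta),\qquad \eta=\frac{R_j^2-b^2}{\Lambda_j},\qquad
F(\eta)=\frac1{\sqrt\pi}\int_{-\infty}^\infty g(z^2-\eta)\,dz ,
\end{equation}
where $F$ is the Fermi--Dirac integral of order $-1/2$. The exponential law gives
\begin{equation}
Y_j^\sigma=\frac{\pi\Lambda_j}{\sigma}B_j(\sigma),\qquad
B_j(\sigma)=\int_{-\infty}^{\eta_j}k\big(\sigma N_jF(\eta)\big)\,d\eta .
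\end{equation}
The global fit minimizes $\chi^2=\sum_j[T_j-fP_j(\sigma)]^2/\Delta_j^2$ over $f$ and $\sigma$. Here $P_j=Y_j^\sigma/(A_j-1)$, and the errors $\Delta_j$ are arbitrary.

\medskip
\noindent
{\bf Result 2.} {\it (a) For $i<j$, every law with $\smin\ge\sigma$ obeys
\begin{equation}
\frac{Y_j}{Y_i}\le\frac{\Lambda_j}{\Lambda_i}\,
\max\left(1,\frac{B_j(\sigma)}{B_i(\sigma)}\right),
\end{equation}
and the right side cannot be lowered.

(b) The ordering $B_1\le\dots\le B_m$ holds exactly on an interval $0<\sigma\le\sigma_c$. If the global fit to the true transparencies of any law returns $\se\le\sigma_c$, then
\begin{equation}
\smin\le\se\le\smax .
\end{equation}

(c) For one outgoing hadron $\sigma_c=\infty$, so (11) always holds. For $(p,2p)$ on two targets, $\sigma_c$ cannot be replaced by any larger number.}

\medskip
To derive this we first need a property of the edge. Since $\ln g$ is concave and decreasing, $g(z^2-\eta)$ is jointly log-concave in $z$ and $\eta$. Pr\'ekopa's theorem$^{14)}$ states that integrating a log-concave function over some of its variables leaves it log-concave. So $\ln F$ is concave, and $\psi=F/F'$ is a non-decreasing function of $F$. It is strictly increasing, because it is analytic and not constant. Also $\psi\to1$ as $F\to0$, where $F\sim e^\eta$.

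Changing variables from $b$ to $L$ in (3) gives
\begin{equation}
Y_j=\frac{\pi\Lambda_j}{\sigma}\int H\,dm_j,\qquad
dm_j=\psi(L/N_j)\,k(\sigma L)\,\frac{dL}{L}\quad(0<L<L_j),
\end{equation}
with $L_j=N_jF(\eta_j)$. The total mass of $m_j$ is $B_j$. Take $i<j$ and any $c\ge1$. Below $L_i$ the difference $dm_j-c\,dm_i$ is negative, because $N_j>N_i$. Between $L_i$ and $L_j$ it is positive, because $dm_i$ vanishes. We can therefore use the familiar single crossing argument$^{15)}$. For non-increasing $H$,
\begin{equation}
\int H\,(dm_j-c\,dm_i)-H(L_i)(B_j-cB_i)
=\int[H(L)-H(L_i)](dm_j-c\,dm_i)\le0 ,
\end{equation}
with equality only if $H$ is constant on $0<L<L_j$. For non-decreasing $H$ the inequality is reversed.

Choosing $c=\max(1,B_j/B_i)$ and using $H\ge0$ proves (10). If $B_j\ge B_i$, the exponential law attains the bound. If $B_j<B_i$, which by (c) occurs only in case (ii), take
\begin{equation}
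w=e^{-\sigma(x+2y)}\,\theta(\tau-x-y).
\end{equation}
As $\tau\to0$ both factors $\psi$ in (12) tend to 1, so $Y_j/Y_i\to\Lambda_j/\Lambda_i$. This proves (a).

For (b), let $\langle\cdot\rangle_j$ be the average with weight $dm_j/B_j$. When $B_j\ge B_i$ we may put $c=B_j/B_i$ in (13). It then says that $\langle H\rangle_j\le\langle H\rangle_i$ for non-increasing $H$, and the reverse for non-decreasing $H$. Now define
\begin{equation}
z_j=\frac{T_j}{P_j}=\langle H\rangle_j,\qquad
d_j=-\partial_\sigma\ln P_j=\langle D\rangle_j,\qquad
D(L)=-\partial_\sigma\ln G_\sigma(L).
\end{equation}
The function $D$ is the mean of $t$ on a chord, and it is strictly increasing by (5). Hence $d_j>d_i$ wherever $B_j\ge B_i$. In other words, $B_j/B_i$ has negative slope in $\sigma$ wherever it is at least 1, so it can cross 1 only once, and only downward. It starts above 1, since $B_j\simeq\sigma N_j\int^{\eta_j}F\,d\eta$ for small $\sigma$. This establishes the interval.

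Let $q_j=P_j^2/\Delta_j^2$ and $\bar d=\sum q_jd_j/\sum q_j$. At a stationary point of $\chi^2$ we have $\sum q_j(z_j-f)=0$ and $\sum q_j(z_j-f)d_j=0$. Together these require the vanishing of
\begin{equation}
S\equiv\sum_j\frac{P_j(d_j-\bar d)}{\Delta_j^2}\,T_j
=\frac{\sum_{i<j}q_iq_j(z_j-z_i)(d_j-d_i)}{\sum_jq_j}.
\end{equation}
Put $\sigma=\se\le\sigma_c$, so that every $d_j-d_i$ is positive. If $\smin>\se$, then by (5) $H$ is non-increasing and not constant. All $z_j-z_i$ are then non-positive and at least one is negative, so $S<0$. If $\smax<\se$, the same reasoning gives $S>0$. Either is a contradiction, which proves (b).

For (c), in case (i) the function $k$ is positive and increasing, so (9) increases with $j$ at every $\sigma$. In case (ii), take the law (14) with any $\sigma>\sigma_c$. As $\tau\to0$ its yield ratio tends to $\Lambda_2/\Lambda_1$. This is the ratio of the exponential law at $\sigma_c$, where that ratio has nonzero slope. The fit therefore has a solution tending to $\sigma_c$, although $\smin$ is as large as we please. This completes the derivation.

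The result also applies to data with errors. The quantity $S$ is linear in the measured $T_j$. For independent Gaussian errors its variance is $\sum q_j(d_j-\bar d)^2$, whatever the law. For $\sigma\le\sigma_c$ its mean is non-positive whenever $\smin\ge\sigma$. A significantly positive $S$ thus excludes the whole class $\smin\ge\sigma$, with the same confidence with which it excludes the exponential law at $\sigma$.

For uniform spheres of equal density $n$, the area element is $\pi L\,dL/2n^2$ for every target. The single crossing then holds at all $\sigma$, and (11) follows with no threshold and for any expansion of the hadrons. The threshold is an effect of the diffuse edge. Very strong absorption confines $(p,2p)$ events to the rim, whose effective area $\pi\Lambda=2\pi aR$ grows with $A$. That growth can imitate a cross section as low as $\sigma_c$, but no lower.

\bigskip
\noindent
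{\bf 4.} To see the size of the threshold we take $n=1/6$ fm$^{-3}$ and $\eta_j=2,3,4,6$ for C, Al, Cu and Pb. The normalizations $A-1=11,26,63,207$ then fix $\Lambda_j$. These choices give realistic radii, with $a$ between 0.53 and 0.57 fm.

We evaluated (9) for $(p,2p)$ by hand, using the trapezoidal rule with unit step and the first endpoint correction. The required values$^{16)}$ of $F$ at $\eta=-4,\dots,6$ are 0.018, 0.048, 0.124, 0.294, 0.605, 1.027, 1.464, 1.853, 2.186, 2.473 and 2.727, with $F\simeq e^\eta$ below this range.

\begin{center}
\begin{tabular}{l|ccc|ccccc}
 & $\Lambda$ & $N$ & $r_{\rm rms}$ & \multicolumn{5}{c}{$B(\sigma)$ at $\sigma$ in mb}\\
 & (fm$^2$) & (fm$^{-2}$) & (fm) & 13 & 17 & 20 & 27 & 36\\ \hline
C  & 2.60 & 0.477 & 2.40 & 0.84 & 0.91 & 0.93 & 0.95 & 0.93\\
Al & 3.39 & 0.544 & 2.97 & 1.09 & 1.10 & 1.08 & 1.02 & 0.95\\
Cu & 4.77 & 0.645 & 3.82 & 1.25 & 1.18 & 1.12 & 1.01 & 0.91\\
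Pb & 7.24 & 0.795 & 5.43 & 1.34 & 1.17 & 1.08 & 0.95 & 0.86
\end{tabular}
\end{center}

\noindent
The threshold is about 17 mb for a four target fit with arbitrary weights, and about 27 mb for carbon and lead alone. For every law with $\smin$ above the latter value, (10) gives
\begin{equation}
\frac{T({\rm Pb})}{T({\rm C})}\le\frac{11}{207}\cdot\frac{7.24}{2.60}\simeq0.15 .
\end{equation}
This ceiling involves neither the hard rate nor the form of the attenuation. The exponential law gives 0.24, 0.17 and 0.14 for the same ratio at 13, 20 and 36 mb.

For these four targets Ref.~4 quotes $\se=13^{+7}_{-4}$ mb at 10 GeV/$c$ and $19^{+17}_{-6}$ mb at 6 GeV/$c$. At 10 GeV/$c$ the central value is below both thresholds, and the whole error interval corresponds to ratios above the ceiling (17). At 6 GeV/$c$ the interval extends into the region that ordinary absorption can imitate. The comparison points to the 10 GeV/$c$ result as the one that survives without the exponential assumption. It is only indicative, because Ref.~4 used finite angles and tabulated densities. We have not refitted the data, and nothing here raises their statistical significance.

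\bigskip
\noindent
{\bf 5.} We turn to the scaling law, now at finite angles and for a general law $w(t_1,t_2,t_3)$. Momentum conservation makes a positive combination of ${\bf e}_1,{\bf e}_2,{\bf e}_3$ vanish. At nonzero angle these vectors span the scattering plane. There is consequently a $\kappa>0$ such that every vector ${\bf X}$ in the plane has $\xi_i\equiv{\bf X}\cdot{\bf e}_i\le-\kappa|{\bf X}|$ for some $i$.

\medskip
\noindent
{\bf Result 3.} {\it Let $w$ be continuous, with $w\le Ce^{-\sigma_*(t_1+t_2+t_3)}$ for some $\sigma_*>0$. For the density (7), as $R\to\infty$ at fixed $n$, $a$ and angles,
\begin{equation}
\frac{Y}{(2a)^{3/2}R^{1/2}}\ \longrightarrow\
J=\int d^2X\int_0^\infty ds\;w\big(sM(\xi_1),sM(\xi_2),sM(\xi_3)\big),
\end{equation}
where $M(\xi)=\int_0^\infty e^{-2\xi z-z^2}dz$. If $w(0)>0$, then $T\propto A^{-5/6}$.}

\medskip
Write ${\bf r}=\sqrt\Lambda\,({\bf X},Z)$, with $Z$ normal to the plane. Put $\eta_0=R/2a$, $\nu=n\sqrt\Lambda$, $u=X^2+Z^2-\eta_0$ and $s=\nu g(u)$. Then
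\begin{equation}
Y=\Lambda\int d^2X\,dZ\;s\,w,\qquad
t_i=\nu\int_0^\infty g(u+2\xi_iz+z^2)\,dz .
\end{equation}
Choose the leg with $\xi_i\le-\kappa|{\bf X}|$ and keep only $|\xi_i|<z<|\xi_i|+1$. Using $g(u)\ge\frac12\min(1,e^{-u})$ and $e^{-u}\ge s/\nu$ we obtain
\begin{equation}
t_i\ge\nu g(u+1-\kappa^2X^2)\ge{\textstyle\frac12}\min\big(\nu,\;s\,e^{\kappa^2X^2-1}\big).
\end{equation}
Where the minimum is $\nu$, we have $w\le Ce^{-\sigma_*\nu/2}$. Since $\nu\propto R^{1/2}$ and there are $O(R^3)$ nucleons, this region contributes less than any power of $1/R$. Everywhere else
\begin{equation}
w\le C\exp\big(-\beta s\,e^{\kappa^2X^2}\big),\qquad\beta=\sigma_*/2e .
\end{equation}
By (21) the region $s>\nu/2$ is negligible in the same way. So is the region $X^2>\eta_0/2$. Its part with $X^2+Z^2>2\eta_0$ holds exponentially few nucleons, and the rest has volume $O(\eta_0^{3/2})$ and $sw\le(C/\beta)e^{-\kappa^2\eta_0/2}$.

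In the remaining region $u\ge0$ and $Z^2\ge\eta_0/2$. Changing variables from $Z$ to $s$, and counting both signs of $Z$, gives
\begin{equation}
\frac{\sqrt{\eta_0}}{\Lambda}\,Y=\int d^2X\,ds\;
\frac{\sqrt{\eta_0}}{|Z|\,(1-s/\nu)}\;w+o(1).
\end{equation}
The factor multiplying $w$ is at most $2\sqrt2$. It tends to 1 at fixed ${\bf X}$ and $s$, because $u=\ln(\nu/s-1)$ grows only logarithmically with $R$. In the same limit $g(u+u')/g(u)$ tends to $e^{-u'}$ and is bounded by $2e^{-u'}$, so $t_i\to sM(\xi_i)$. The right side of (21) is integrable over ${\bf X}$ and $s$. Dominated convergence now gives (18), since $\Lambda/\sqrt{\eta_0}=(2a)^{3/2}R^{1/2}$. Dividing by $A\simeq4\pi nR^3/3$ gives the power $-5/6$.

The familiar geometrical estimates are $A^{-1/3}$ for one hadron and $A^{-2/3}$ for collinear $(p,2p)$. At finite angle the rim shrinks to two small caps, above and below the scattering plane. If all cross sections are proportional to $1/Q^2$, then $w/f$ depends on $t_i/Q^2$. Rescaling $s$ in (18) gives, at fixed directions,
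\begin{equation}
P=T/f\ \propto\ Q^2/A^{5/6}.
\end{equation}
The variable $Q^2/A^{1/3}$ is exact for geometrically similar nuclei, but it fails in this limit because the diffuseness does not grow with $R$. Moreover, a pure power of $A$ can be written as $f(Q^2)P(Q^2/A^\alpha)$ with any $\alpha>0$. A fit with free $f$ therefore cannot determine $\alpha$ from very large nuclei alone.

The surface also limits filtering. Consider two interfering amplitudes as in Ref.~2, with $w=|{\cal M}_1e^{-\sigma_1t/2}+{\cal M}_2e^{-\sigma_2t/2}|^2$ and $0<\sigma_1<\sigma_2$. Equation (18) gives
\begin{equation}
J\propto\frac{|{\cal M}_1|^2}{\sigma_1}+\frac{|{\cal M}_2|^2}{\sigma_2}
+\frac{4\,{\rm Re}\,{\cal M}_1^*{\cal M}_2}{\sigma_1+\sigma_2}.
\end{equation}
Relative to the short distance term, the interference is reduced from its free value only by the factor $2\sigma_1/(\sigma_1+\sigma_2)$, even as $A\to\infty$. These are asymptotic statements, and we do not claim that lead has reached the limit.

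\bigskip
\noindent
{\bf 6.} The scaling analysis of Ref.~3 leaves the absolute size of $P$ undetermined. For one outgoing hadron we can bound it on one side.

\medskip
\noindent
{\bf Result 4.} {\it In case (i) let $w$ be positive and continuous, and let $f_{\rm fit}\,e^{-\se y}$ reproduce its yields on two targets of the form used in Result 2. Then $f\ge f_{\rm fit}$ if $\ln w$ is convex, and $f\le f_{\rm fit}$ if $\ln w$ is concave.}

\medskip
Equation (3) can be written $Y_j=\pi\Lambda_j\int_0^{L_j}w\,U_j\,dy$, where $U_j(y)=\eta_j-F^{-1}(y/N_j)$. We set $U_j=0$ beyond $L_j$. Below $L_1$ we have $U_2>U_1$ and $-U_j'=\psi(y/N_j)/y$, so $|U_2'|<|U_1'|$ and $U_2/U_1$ is strictly increasing.

The difference $\delta=w-f_{\rm fit}e^{-\se y}$ is orthogonal to both $U_j$. Suppose that $\ln w$ is convex and $f<f_{\rm fit}$. Then $\delta$ starts negative and changes sign at most once. Orthogonality to $U_1$ forces a sign change at some $y_*<L_1$. With $c=U_2(y_*)/U_1(y_*)$, the product $\delta\,(U_2-cU_1)$ is positive on both sides of $y_*$, yet its integral must vanish. This is a contradiction. The concave case follows by reversing the signs.

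Any positive mixture of exponentials has convex $\ln w$. For such mixtures the fitted survival probability is therefore an upper bound on the true one. When the local cross section grows with thickness, it is a lower bound.

Some assumptions remain in all of these results. The hard rate must not depend on $A$, and expansion in a diffuse nucleus is outside Eq.~(2). For $(p,2p)$ the closed form of the threshold is proved only in the collinear limit; at finite angles Result 1 must be evaluated directly. Finally, a small $\smin$ implies a weakly absorbed component when the components add incoherently or in phase, but destructive interference can also lower a local cross section.

In summary, the global fit does not need exponential attenuation to be meaningful. With one outgoing hadron its cross section always lies within the range of the true local cross sections. In collinear $(p,2p)$ scattering it does so below a calculable threshold, and a lead to carbon ratio above about 0.15 excludes every form of ordinary absorption described by Eq.~(2). At finite angles and large $A$ the nuclear surface replaces the $Q^2/A^{1/3}$ law by $Q^2/A^{5/6}$.

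\bigskip
\noindent{\bf References}
\begin{enumerate}
\item S. J. Brodsky and A. H. Mueller, Phys. Lett. B {\bf 206}, 685 (1988).
\item J. P. Ralston and B. Pire, Phys. Rev. Lett. {\bf 61}, 1823 (1988); {\bf 65}, 2343 (1990).
\item P. Jain and J. P. Ralston, Proceedings of the XXVIII Rencontres de Moriond (1993), hep-ph/9305326.
\item P. Jain and J. P. Ralston, Phys. Rev. D {\bf 48}, 1104 (1993), hep-ph/9303259.
\item A. S. Carroll et al., Phys. Rev. Lett. {\bf 61}, 1698 (1988).
\item B. Pire and J. P. Ralston, Phys. Lett. B {\bf 256}, 523 (1991).
\item J. Aclander et al., Phys. Rev. C {\bf 70}, 015208 (2004).
\item K. Garrow et al., Phys. Rev. C {\bf 66}, 044613 (2002); see also T. G. O'Neill et al., Phys. Lett. B {\bf 351}, 87 (1995).
\item D. Bhetuwal et al., Phys. Rev. Lett. {\bf 126}, 082301 (2021).
\item P. Jain, B. Pire and J. P. Ralston, Phys. Rep. {\bf 271}, 67 (1996); arXiv:2203.02579.
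\item G. R. Farrar, H. Liu, L. L. Frankfurt and M. I. Strikman, Phys. Rev. Lett. {\bf 61}, 686 (1988); B. Van Overmeire and J. Ryckebusch, nucl-th/0608040; B.-G. Yu, T. K. Choi and K.-J. Kong, arXiv:2604.05612.
\item B. Efron, Ann. Math. Statist. {\bf 36}, 272 (1965).
\item H. de Vries, C. W. de Jager and C. de Vries, At. Data Nucl. Data Tables {\bf 36}, 495 (1987). Equation (7) is their three-parameter Gaussian form without the quadratic prefactor.
\item A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\item S. Karlin and A. Novikoff, Pacific J. Math. {\bf 13}, 1251 (1963).
\item J. S. Blakemore, Solid-State Electron. {\bf 25}, 1067 (1982).
\end{enumerate}

\end{document}
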